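# Sharp Agmon estimates for difference operators across the cut locus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klein and Rosenberger proved a semiclassical Agmon estimate for difference operators on $\varepsilon\mathbb Z^n$ with the weight $(1+d/\varepsilon)^{-B}e^{d/\varepsilon}$, where $d$ is the Finsler distance to the well. It holds for some large $B$, on bounded regions where $d$ is $C^2$. Beyond the cut locus, the known estimates lose an exponential factor. We remove the regularity hypothesis and, for operators of Markov type, find the exact range of admissible $B$. We also prove two-sided pointwise bounds for the ground state, with optimal powers of $\varepsilon$, on every compact set. The main tool is a semigroup estimate valid for all Lipschitz subsolutions of the eikonal equation, although the corresponding quadratic form inequality is false.

## 1. Introduction

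### 1.1 Setting

Let $\Lambda=\varepsilon\mathbb Z^n$, and let $\eta$ range over $\mathbb Z^n\setminus\{0\}$. Consider
$$Hu(x)=\sum_\eta c_\eta(x)\big(u(x)-u(x+\varepsilon\eta)\big)+U(x)u(x),\qquad x\in\Lambda,$$
with real, $\varepsilon$-dependent coefficients. Call a sequence *rapidly decreasing* if it is $O(e^{-N|\eta|})$ for every $N$. We assume the following.

**(H1)** We have $c_\eta(x)=c_{-\eta}(x+\varepsilon\eta)$, $|c_\eta-b_\eta|\le\varepsilon m_\eta$ and $0\le b_\eta\le m_\eta$, where $(m_\eta)$ is rapidly decreasing. The functions $b_\eta=b_{-\eta}\in C^\infty(\mathbb R^n)$ are independent of $\varepsilon$, and each of their derivatives is rapidly decreasing, locally uniformly in $x$. For every $x$, the set $\{\eta:b_\eta(x)>0\}$ spans $\mathbb R^n$.

**(H2)** We have $U=V+O(\varepsilon)$ locally uniformly, where $V$ is smooth, $V(0)=0$, $V''(0)>0$, and $V>0$ away from $0$. Outside a fixed ball, $U,V\ge c>0$.

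This is the setting of [KR], with $c_\eta=-a_{\varepsilon\eta}$ and $U=V_\varepsilon+\sum_\gamma a_\gamma$. The decay of derivatives is implicit there and explicit in [KR2, KR3].

For $\Sigma\subset\mathbb R^n$, let $H^\Sigma=1_\Sigma H1_\Sigma$ act on $\ell^2(\Sigma\cap\Lambda)$, with the domain of $U$. Functions are extended by zero, and $\|\cdot\|$ is the $\ell^2$ norm. Throughout, $\varepsilon$ is sufficiently small, and constants do not depend on $\varepsilon,\Sigma,E,u$.

Put
$$K(x,\xi)=\sum_\eta b_\eta(x)(\cosh(\eta\cdot\xi)-1),\qquad h=K-V,\qquad \ell(x,v)=\max_{h(x,\xi)\le0}\xi\cdot v .$$
Let $d(x,y)$ be the distance defined by $\ell$, and let $d(x)=d(0,x)$. Since $\ell\ge c|v|$ outside a ball, the sets $\{d\le L\}$ are compact. We use these facts from [KR, Theorems 1.5 and 2.11, and §2.5]:

* $\ell$ is a smooth Finsler metric on $\mathbb R^n\setminus\{0\}$.
* $d$ is locally Lipschitz, and $h(x,\nabla d)\le0$ almost everywhere.
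* Near $0$, $d$ is smooth, $h(x,\nabla d)=0$, and $Q=d''(0)$ is positive definite.

Let $G=\frac12\sum_\eta b_\eta(0)\eta\eta^T$. Let $0<\lambda_1\le\dots\le\lambda_n$ be the eigenvalues of $GQ$, and put $\tau=\sum_j\lambda_j$. Set $W=U+\sum_\eta(c_\eta-|c_\eta|)=U+O(\varepsilon)$, and fix $\mu\in\mathbb R$ such that
$$W\ge V+\varepsilon\mu-C\varepsilon(|x|+\sqrt\varepsilon)\qquad(|x|\le1).$$
Such a $\mu$ always exists.

Call $H$ *Markovian* if all $c_\eta\ge0$ and $U=V+\varepsilon\mu+O(\varepsilon(|x|+\sqrt\varepsilon))$ for $|x|\le 1$. Every operator of [KR] with nonpositive off-diagonal entries is Markovian, with $\mu=V_1(0)+\sum_\gamma a^{(1)}_\gamma(0)$. This includes discrete Schrödinger operators and the Markov chains of [KR, §4].

The oscillator $H_0=-\nabla\cdot G\nabla+y\cdot QGQy+\mu$ has ground state $e^{-q}$, where $q=\frac12y\cdot Qy$. Its ground state energy is $e_0=\mu+\tau$.

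### 1.2 Previous results

Fix $L>0$ and put
$$d_L=\min(d,L),\qquad w_B=(1+d_L/\varepsilon)^{-B}e^{d_L/\varepsilon}.$$
On a bounded set, $d_L=d$ once $L$ is large. The main theorem of [KR], Theorem 1.7, is the estimate
$$\|w_Bu\|\le C\big(\varepsilon^{-1}\|w_B(H^\Sigma-E)u\|+\|u\|\big) \tag{1}$$
for $0\le E\le R\varepsilon$ and *some* $B$, assuming that $\Sigma$ is bounded and $d\in C^2(\overline\Sigma)$. It is the analogue of an estimate of Helffer and Sjöstrand [HS].

The $C^2$ hypothesis excludes the cut locus. It is still imposed in the WKB and tunneling results [KR2, KR3]. Matte's Green kernel asymptotics [Ma] also exclude the cut locus.

The best results I know that cross the cut locus are those of Klein, Léonard and Rosenberger [KLR, Theorem 1.6], for jump operators on $\mathbb R^n$, and of Kameoka [Ka, Theorem 1], for discrete Schrödinger operators. Both replace $d$ by a smoothing of $(1-\alpha)d$ with fixed $\alpha>0$. They therefore lose an exponentially large factor.

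### 1.3 New results

Fix $R\ge\mu$ and put
$$B_*=\frac{R-\mu}{4\lambda_1}.$$

**Theorem 1.** Assume (H1) and (H2).

(a) If $B>B_*$, then (1) holds for every $\Sigma\subset\mathbb R^n$, every $E\in\mathbb C$ with $\operatorname{Re}E\le R\varepsilon$, and every $u$ in the domain of $H^\Sigma$.

(b) Suppose that $H$ is Markovian, $\Sigma$ contains a fixed neighbourhood of $0$, and $E=R\varepsilon$. Then (1) fails for every $B\le B_*$.

Thus the cut locus costs nothing in $\ell^2$, not even a power of $\varepsilon$. Pointwise it can cost a power, and we determine the worst one.

**Theorem 2.** Assume (H1) and (H2). Let $H^\Sigma u=Eu$, with $\|u\|=1$ and $E\le R\varepsilon$. Put $\beta=(E/\varepsilon-e_0)_+/(4\lambda_1)$, and write
$$u=\varepsilon^{n/4}(1+d/\varepsilon)^\beta e^{-d/\varepsilon}A .$$

(a) We have $|A|\le C$ on a fixed neighbourhood of $0$. Moreover,
$$\varepsilon^n\sum_{d(x)\le L}|A(x)|^2\le C,\qquad \sup_{d(x)\le L}|A(x)|\le C\varepsilon^{-(n-1)/2}.$$

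(b) Suppose that $H$ is Markovian, $\{\eta:b_\eta(0)>0\}$ generates $\mathbb Z^n$, and $\Sigma\supset\{d\le L+1\}$. Then a nonnegative normalized ground state satisfies
$$c\,\varepsilon^{n/4}e^{-d/\varepsilon}\le u\le C\,\varepsilon^{n/4-(n-1)/2}e^{-d/\varepsilon}\qquad\text{on }\{d\le L\}. \tag{2}$$
Also, $\|w_Bu\|$ stays bounded as $\varepsilon\to0$ if and only if $B>n/4$.

(c) In every dimension, both powers of $\varepsilon$ in (2) are optimal.

Both theorems rest on the following estimate. It needs no assumption about wells, so it applies at any energy.

**Theorem 3.** Assume (H1), and that $U=V+O(\varepsilon)$ locally uniformly for some real smooth $V$. Let $Z$ be a compact subset of an open set $O$, and let $M>0$. There is a constant $C$ with the following property. If $\Sigma\subset Z$, $\delta\in\mathbb R$, and $\phi:\mathbb R^n\to\mathbb R$ is $M$-Lipschitz with $h(x,\nabla\phi)\le-\delta$ a.e. in $O$, then
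$$\big\|e^{\phi/\varepsilon}e^{-tH^\Sigma/\varepsilon}e^{-\phi/\varepsilon}\big\|\le Ce^{Ct-\delta t/\varepsilon}\qquad(t\ge0).$$

The usual Agmon form inequality is false for such weights. To see this, take the nearest-neighbour Laplacian with $U=V=1$ and $n\ge2$. Let $\phi$ be the Finsler distance to the even sublattice, so that $h(x,\nabla\phi)\le0$ a.e. Across every edge $\phi$ changes by $\pm\varepsilon\kappa$, where $\cosh\kappa=3/2$. If $v$ is the normalized indicator of a fixed cube, then
$$\langle e^{\phi/\varepsilon}He^{-\phi/\varepsilon}v,v\rangle\longrightarrow(2n+1)-3n=1-n<0 .$$

We argue differently. First we bound the heat kernel pointwise by the Nash–Davies method (see [CKS]), using smooth time-dependent weights. Then we make the large parameter in that bound imaginary. The rough weight becomes a unitary factor, and Hörmander's argument for oscillatory integrals [Hö] applies. The Phragmén–Lindelöf principle takes us back to real values. For a related use of that principle, in complex time, see [CS].

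## 2. Proof of Theorem 3

We may assume that $O$ is bounded and nonempty. In this section, replace $b_\eta,V$ by $b_\eta\circ\pi,V\circ\pi$, where $\pi\in C_c^\infty(\mathbb R^n;\mathbb R^n)$ is the identity on $O$. The operator $H^\Sigma$ is left unchanged.

Now $b_\eta$ and $V$ are constant near infinity, $h_{\xi\xi}\ge c>0$, and all derivatives of $h$ are bounded for bounded $\xi$. Since $K\ge0$, we have $\delta\le\sup|V|$.

### 2.1 The action

Put
$$C_1=1+\sup|V|+\sup_{x,\ |\xi|\le M+1}|h|,\qquad v_0=\max(2C_1,\sqrt n).$$
Choose $P\ge M+1$ such that $h(x,\xi)-h(x,0)>5v_0P+2$ whenever $|\xi|=P$.

For a small $t_0>0$, the method of characteristics solves
$$\partial_t\psi+h(x,\nabla_x\psi)=0,\qquad\psi(0,x,\xi)=\xi\cdot x,$$
for $0\le t\le t_0$, $x\in\mathbb R^n$ and $|\xi|\le P$. The solution has the form $\psi=\xi\cdot x-tk(t,x,\xi)$. Here $k$ and all its derivatives are bounded, and $k(0,\cdot,\cdot)=h$. Decrease $t_0$ so that $|k-h|\le1$ and $k_{\xi\xi}\ge c/2$. Define
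$$I(t,x,v)=\max_{|\xi|\le P}\big(\xi\cdot v-k(t,x,\xi)\big),$$
$$S_t(x,y)=t\,I\Big(t,x,\frac{x-y}t\Big)=\max_{|\xi|\le P}\big(\psi(t,x,\xi)-\xi\cdot y\big).$$

The function $S_t$ is Lipschitz in $(x,y)$, uniformly in $t$. For $|v|\le5v_0$ the maximizer is interior, by the choice of $P$. Hence, in this range, $I$ is smooth with bounded derivatives, and $I_{vv}=k_{\xi\xi}^{-1}\ge c'>0$. These bounds persist when $t_0$ is decreased.

Fix a compact neighbourhood $Z'\subset O$ of $Z$. Take $t_0$ so small that characteristics starting in $Z'$ stay in $O$. Put
$$D_t(x,y)=S_t(x,y)-\phi(x)+\phi(y)-\delta t .$$

**Lemma 4.** Let $0<t\le t_0$ and $y\in Z'$. Then $D_t(x,y)\ge0$. If $|x-y|\ge v_0t$, then $D_t(x,y)\ge|x-y|/2$.

*Proof.* The choice $\xi=(M+1)(x-y)/|x-y|$ gives $D_t\ge|x-y|-C_1t$. This proves the second claim.

Suppose $|x-y|\le v_0t$, and let $\xi$ be the maximizer. Then $\partial_\xi\psi(t,x,\xi)=y$. Solve $\dot z=h_\xi(z,p)$ with $p=\nabla_x\psi(s,z,\xi)$ and $z(t)=x$. Differentiating the Hamilton–Jacobi equation in $\xi$ shows that $\partial_\xi\psi$ is constant along $z$. Thus $z(0)=y$.

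For any smooth $\tilde\phi$, convexity of $h$ gives
$$S_t(x,y)=\int_0^t\big(p\cdot\dot z-h(z,p)\big)\,ds\ge\tilde\phi(x)-\tilde\phi(y)-\int_0^th(z,\nabla\tilde\phi(z))\,ds .$$
Let $\tilde\phi$ run through mollifications of $\phi$. By Jensen's inequality, $h(z,\nabla\tilde\phi)\le-\delta+o(1)$ uniformly on the curve. Hence $D_t\ge0$. ∎

### 2.2 The heat kernel

**Lemma 5.** For $\varepsilon\le t\le t_0$, the kernel $p_t$ of $e^{-tH^\Sigma/\varepsilon}$ satisfies
$$|p_t(x,y)|\le C(\varepsilon/t)^{n/2}e^{-S_t(x,y)/\varepsilon}.$$

*Proof. Step 1: a Nash inequality.* By compactness, there is a finite Lipschitz partition of unity $(\chi_j)$ on $\mathbb R^n$ such that, on each $\operatorname{supp}\chi_j$, we have $b_\eta\ge c$ for $n$ linearly independent vectors $\eta=\eta^1_j,\dots,\eta^n_j$. Let
$$\mathcal E(f)=\sum_{x,\eta} b_\eta(x)|f(x+\varepsilon\eta)-f(x)|^2,$$
where $\eta$ ranges over these finitely many vectors.

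Compare $\chi_jf$ with its average over the translations by $\varepsilon\sum_ik_i\eta_j^i$, $0\le k_i<N$. The average has norm at most $N^{-n/2}\|f\|_1$, and the difference is estimated by telescoping. This gives
$$\|f\|^2\le CN^2\big(\mathcal E(f)+\varepsilon^2\|f\|^2\big)+CN^{-n}\|f\|_1^2 .$$
The inequality extends to all real $N>0$, since it is trivial for $N<1$. Optimizing in $N$ yields
$$\|f\|^{2+4/n}\le C\big(\mathcal E(f)+\varepsilon^2\|f\|^2\big)\|f\|_1^{4/n}. \tag{3}$$

*Step 2: domination.* On all of $\Lambda$, define
$$\varepsilon\mathcal Af(x)=\sum_\eta(b_\eta(x)+\varepsilon m_\eta)f(x+\varepsilon\eta)-\Big(\sum_\eta b_\eta(x)+V(x)\Big)f(x).$$
The off-diagonal entries of $\mathcal A$ dominate the moduli of those of $-H^\Sigma/\varepsilon$. On $\Sigma$, the diagonals differ by $O(1)$. Adding a large multiple of the identity and expanding the exponentials gives $|p_t(x,y)|\le e^{Ct}e^{t\mathcal A}(x,y)$.

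*Step 3: conjugation.* Fix $|\xi|\le P$ and write $\psi_s=\psi(s,\cdot,\xi)$. The propagator
$$\mathcal U(s,s')=e^{\psi_s/\varepsilon}e^{(s-s')\mathcal A}e^{-\psi_{s'}/\varepsilon}$$
has a bounded generator $\mathcal A_s$. By the Hamilton–Jacobi equation,
$$\varepsilon\mathcal A_sf(x)=\sum_\eta r_\eta(x)f(x+\varepsilon\eta)-\sum_\eta b_\eta(x)\cosh(\eta\cdot\nabla\psi_s(x))\,f(x),$$
where
$$r_\eta(x)=(b_\eta(x)+\varepsilon m_\eta)\,e^{(\psi_s(x)-\psi_s(x+\varepsilon\eta))/\varepsilon}\ge0.$$

Both $r_\eta(x)$ and $r_\eta(x-\varepsilon\eta)$ equal $b_\eta(x)e^{-\eta\cdot\nabla\psi_s(x)}$, up to $\varepsilon$ times a rapidly decreasing sequence. Since $b_\eta=b_{-\eta}$, all row and column sums of $\mathcal A_s$ are $O(1)$. Therefore $\mathcal U(s,s')$ is uniformly bounded on $\ell^1$ and $\ell^\infty$. For real $f$ we also get
$$\langle\mathcal A_sf,f\rangle\le C\|f\|^2-\frac1{2\varepsilon}\sum_{x,\eta} r_\eta(x)|f(x+\varepsilon\eta)-f(x)|^2\le C\|f\|^2-\frac c\varepsilon\mathcal E(f).$$

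Let $\|f\|_1=1$ and $F(s)=\|\mathcal U(s,0)f\|^2$. By (3), $F'\le CF-c\varepsilon^{-1}F^{1+2/n}$, so $F(s)\le C(\varepsilon/s)^{n/2}$. Hence
$$\|\mathcal U(t/2,0)\|_{1\to2}\le C(\varepsilon/t)^{n/4}.$$
The same argument for the transposes gives the same bound for $\|\mathcal U(t,t/2)\|_{2\to\infty}$. Thus
$$e^{(\psi(t,x,\xi)-\xi\cdot y)/\varepsilon}\,e^{t\mathcal A}(x,y)\le C(\varepsilon/t)^{n/2},$$
uniformly in $\xi$. Now maximize over $\xi$. ∎

### 2.3 From the kernel to the operator norm

Let $\varepsilon\le t\le t_0$. Choose $\chi\in C_c^\infty(\{|v|<4v_0\})$ with $\chi\ge0$ and $\chi=1$ for $|v|\le2v_0$. For $z\in\mathbb C$, let $T_z$ be the operator on $L^2(t^{-1}Z')$ with kernel
$$\chi(X-Y)\exp\big(-z\,t^{-1}D_t(tX,tY)\big).$$
We claim that, uniformly in $t$, $\phi$ and $\delta$,
$$\|T_z\|\le C|1+z|^{-n/2}\qquad(\operatorname{Re}z\ge0). \tag{4}$$

First let $z=i\sigma$ with $\sigma$ real. Then $\phi$ and $\delta$ contribute only unitary multiplication operators. So it suffices to bound the operator $T$ on $L^2(\mathbb R^n)$ with kernel
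$$\chi(X-Y)e^{-i\sigma\Psi(X,Y)},\qquad \Psi(X,Y)=I(t,tX,X-Y).$$

For $|X-Y|\le4v_0$, all derivatives of $\Psi$ are uniformly bounded. For small $t_0$, we also have $\Psi_{XY}=-I_{vv}+O(t)\le-c$ as a quadratic form. Let $Y,Y'$ lie within distance $4v_0$ of $X$, and consider $\Psi(X,Y)-\Psi(X,Y')$ as a function of $X$. Its derivative in the unit direction of $Y-Y'$ has modulus at least $c|Y-Y'|$, and all its derivatives are $O(|Y-Y'|)$.

Integrating by parts $n+1$ times bounds the kernel of $T^*T$ by
$$C(1+|\sigma||Y-Y'|)^{-n-1}\,1_{|Y-Y'|\le8v_0}.$$
Schur's test now gives (4) on the imaginary axis.

For $f,g\in L^2(t^{-1}Z')$, the function $(1+z)^{n/2}\langle T_zf,g\rangle$ is holomorphic for $\operatorname{Re}z>-1$. It has polynomial growth in $\operatorname{Re}z\ge0$, because $D_t\ge0$ by Lemma 4. The Phragmén–Lindelöf principle proves (4).

Take $z=t/\varepsilon$. Given $f,g\ge0$ on $\Sigma\cap\Lambda$, extend them to step functions on the cubes $t^{-1}(x+[0,\varepsilon)^n)$. Since $D_t$ is uniformly Lipschitz, $e^{-D_t/\varepsilon}$ varies by a bounded factor over each product of two cubes. Also $\chi=1$ on that product if $|x-y|\le v_0t$. Hence
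$$\sum_{|x-y|\le v_0t}e^{-D_t(x,y)/\varepsilon}g(x)f(y)\le C(t/\varepsilon)^n\|T_{t/\varepsilon}\|\,\|f\|\|g\|\le C(t/\varepsilon)^{n/2}\|f\|\|g\|.$$
By Lemma 4 and Schur's test, the terms with $|x-y|>v_0t$ contribute at most $C\|f\|\|g\|$. Lemma 5 therefore gives
$$\big\|e^{\phi/\varepsilon}e^{-tH^\Sigma/\varepsilon}e^{-\phi/\varepsilon}\big\|\le Ce^{-\delta t/\varepsilon}\qquad(\varepsilon\le t\le t_0).$$
The same bound holds for $t\le\varepsilon$, because $e^{\phi/\varepsilon}H^\Sigma e^{-\phi/\varepsilon}$ is uniformly bounded and $\delta\le C$. The semigroup property completes the proof of Theorem 3. ∎

**Corollary 6.** Suppose that $V>0$ on the compact set $Z$. Let $\phi$ be a fixed Lipschitz function with $h(x,\nabla\phi)\le0$ a.e. near $Z$. For $\Sigma\subset Z$ and $\operatorname{Re}E\le R\varepsilon$,
$$\|e^{\phi/\varepsilon}u\|\le C\varepsilon^{-1}\|e^{\phi/\varepsilon}(H^\Sigma-E)u\|.$$

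*Proof.* By convexity, $h(x,(1-N\varepsilon)\nabla\phi)\le-N\varepsilon V\le-cN\varepsilon$ near $Z$. Apply Theorem 3 to $(1-N\varepsilon)\phi$. Its constant $C$ does not depend on $N$, so we may fix $N$ with $cN\ge C+R+1$. Integrate in $t$ to bound the resolvent. Finally, $e^{\pm N\phi}$ is bounded on $Z$. ∎

## 3. Reduction to a neighbourhood of the well

From now on we assume (H1) and (H2). For bounded $\Phi$, put
$$\mathcal R_\Phi(x)=W(x)+\sum_\eta|c_\eta(x)|\big(1-e^{(\Phi(x)-\Phi(x+\varepsilon\eta))/\varepsilon}\big).$$
The symmetry of $H$ and the inequality $2|v(x)v(y)|\le|v(x)|^2+|v(y)|^2$ give
$$\operatorname{Re}\langle e^{\Phi/\varepsilon}H^\Sigma e^{-\Phi/\varepsilon}v,v\rangle\ge\tfrac12\sum_x(\mathcal R_\Phi+\mathcal R_{-\Phi})|v|^2. \tag{5}$$
In particular, taking $\Phi=0$,
$$H^\Sigma\ge W\ge c\min(d,1)-C\varepsilon. \tag{6}$$

**Proposition 7.** Let $0<r<L$, $B\in\mathbb R$ and $\operatorname{Re}E\le R\varepsilon$. Put $f=(H^\Sigma-E)u$. Then
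$$\|w_Bu\|\le C\varepsilon^{-1}\|w_Bf\|+C\|1_{d\le r}\,w_Bu\|.$$

*Proof.* Write $w=w_B$. The function $\varepsilon\log w$ is Lipschitz uniformly in $\varepsilon$.

Let $\chi$ be a Lipschitz function of $d$ that is locally constant for $d$ outside a compact set $J$. Let $J'$ be a neighbourhood of $J$. Then
$$\|w[H^\Sigma,\chi]u\|\le C\varepsilon\|1_{d\in J'}wu\|+C\varepsilon^2\|wu\|. \tag{7}$$
Indeed, the entries of $w[H^\Sigma,\chi]w^{-1}$ are bounded by $\varepsilon$ times a rapidly decreasing sequence. Points with $d\notin J'$ contribute only through jumps with $|\eta|\ge c/\varepsilon$.

Take a cutoff $\chi_1$ equal to $0$ for $d\le L$ and to $1$ for $d\ge L+1$. The weight $w$ is constant on its support. So (6) and (7) give
$$\|w\chi_1u\|\le C\|wf\|+C\varepsilon\|wu\|.$$

Take a cutoff $\chi_2$ equal to $1$ for $r/2\le d\le L+2$ and supported in $Z=\{r/4\le d\le L+3\}$. On $Z$ we have $w\asymp\varepsilon^Be^{d_L/\varepsilon}$. Apply Corollary 6 to $\chi_2u$ on $\Sigma\cap Z$, with $\phi=d_L$. Together with (7), this gives
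$$\|w\chi_2u\|\le C\varepsilon^{-1}\|wf\|+C\|1_{d\le r}wu\|+C\|w\chi_1u\|+C\varepsilon\|wu\|.$$
Combine these bounds using $1\le1_{d\le r}+\chi_1+\chi_2$, and absorb the term $C\varepsilon\|wu\|$. ∎

## 4. Proof of Theorem 1

### 4.1 Weights near the well

We refine the logarithmically corrected weights of [HS, KR]. Fix a smooth $\zeta_0:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Let $g\in C^2[\varepsilon,1]$ satisfy
$$|g(s)|+s|g'(s)|+s^2|g''(s)|\le\Gamma.$$
For small $r>0$, define
$$\Phi=\Theta(d),\qquad\Theta(a)=\int_0^a\big(1-\zeta_0(\theta/r)^2\big)\Big(1-\frac{\varepsilon g(\varepsilon+\theta)}{\varepsilon+\theta}\Big)d\theta .$$
Write $s=\varepsilon+d(x)$ and $\rho=\sqrt s+\varepsilon/s$.

**Lemma 8.** There is a constant $C$, depending on $\Gamma$ but not on $r$, such that the following hold for small $r$ and $\varepsilon\le\varepsilon_0(r,\Gamma)$.

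(i) If $g\ge0$, then $\varepsilon^{-1}\mathcal R_{\pm\Phi}\ge\mu\pm\tau+4\lambda_1g(s)-C\rho$ on $\{d\le2r\}$. Elsewhere, $\mathcal R_{\pm\Phi}\ge c_r>0$.

(ii) If $g\le0$ and $H$ is Markovian, then $\varepsilon^{-1}\mathcal R_\Phi\le e_0+4\lambda_1g(s)+C\rho$ on $\{d\le r\}$.

*Proof.* Write $\zeta=\zeta_0(d/r)$. On $\{d\le2r\}$ we have $|x|+|\nabla d|\le C\sqrt s$, and
$$\Theta'=1+O(\varepsilon/s+\zeta),\qquad\Theta''=O(\varepsilon/s^2+\zeta/s),\qquad\Theta'''=O(s^{-2}).$$
Hence, uniformly in $r$,
$$\nabla\Phi=O(\sqrt s),\qquad\Phi''=Q+O(\rho+\zeta),\qquad\Phi'''=O(\varepsilon^{-1/2}).$$
Outside this set $\Phi$ is constant. There $\mathcal R_{\pm\Phi}=W+O(\varepsilon)\ge c_r$, since $\Phi''$ is globally bounded.

On $\{d\le2r\}$, Taylor's formula gives
$$e^{\pm(\Phi(x)-\Phi(x+\varepsilon\eta))/\varepsilon}=e^{\mp\eta\cdot\nabla\Phi}\mp\tfrac\varepsilon2\,\eta\cdot\Phi''\eta+O(\varepsilon\sqrt s\,e^{C|\eta|}).$$
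Replacing $|c_\eta|$ by $b_\eta$ in $\mathcal R_{\pm\Phi}$ costs $O(\varepsilon\sqrt s)$. Since $\operatorname{tr}(GQ)=\tau$, we obtain
$$\mathcal R_{\pm\Phi}=W-K(x,\nabla\Phi)\pm\varepsilon\tau+O\big(\varepsilon(\rho+\zeta)\big). \tag{8}$$

Now $\nabla\Phi=(1-\zeta^2)p$, where $p=(1-\varepsilon g/s)\nabla d$. We have $K(x,\nabla d)=V$ and $\xi\cdot K_\xi=2K+O(|\xi|^4)$. Therefore
$$K(x,p)=V-2\varepsilon gV/s+O(\varepsilon\rho). \tag{9}$$
Where $\zeta\ne0$, this is at least $cs$ for $\varepsilon\le\varepsilon_0$. By convexity,
$$K(x,\nabla\Phi)\le K(x,p)-cs\zeta^2,$$
with equality where $\zeta=0$. This gain absorbs the error $O(\varepsilon\zeta)$ in (8), because $cs\zeta^2-C\varepsilon\zeta\ge-C'\varepsilon^2/s$.

Finally, $V=x\cdot QGQx+O(|x|^3)\ge2\lambda_1d-Cd^{3/2}$. Hence $2V/s\ge4\lambda_1-C\rho$. Both claims now follow from (8), (9) and the definition of $\mu$. ∎

### 4.2 Proof of Theorem 1(a)

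Take $g=B$, and note that $\mu+4\lambda_1B-R>0$. By Lemma 8(i), for small $r<L/2$ and large $N$,
$$\tfrac12(\mathcal R_\Phi+\mathcal R_{-\Phi})-\operatorname{Re}E\ge c\varepsilon-C\varepsilon1_{d\le N\varepsilon}\qquad\text{on }\Lambda.$$
Apply (5) to $v=e^{\Phi/\varepsilon}u$. Since $\Phi/\varepsilon$ is bounded on $\{d\le N\varepsilon\}$, we get
$$\|e^{\Phi/\varepsilon}u\|\le C\varepsilon^{-1}\|e^{\Phi/\varepsilon}(H^\Sigma-E)u\|+C\|u\|.$$
We have $e^{\Phi/\varepsilon}=w_B$ on $\{d\le r\}$, and $e^{\Phi/\varepsilon}\le w_B$ everywhere. Proposition 7 now gives (1). ∎

### 4.3 Proof of Theorem 1(b)

For a Schwartz function $F$, put $F_\varepsilon(x)=\varepsilon^{n/4}F(x/\sqrt\varepsilon)$. Then $\|F_\varepsilon\|\to\|F\|_{L^2}$. For Markovian $H$, Taylor's formula and $\sum_\eta b_\eta\eta=0$ give, for $x$ in any bounded set,
$$|HF_\varepsilon-\varepsilon(H_0F)_\varepsilon|\le C_F\,\varepsilon^{3/2+n/4}(1+|x|/\sqrt\varepsilon)^{-n}. \tag{10}$$

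**The case $B=B_*$.** Suppose that (1) holds. Apply it to $u=(e^{-q}\varphi)_\varepsilon$ with $\varphi\in C_c^\infty$.

Within distance $\sqrt\varepsilon$ of $\operatorname{supp}u$, we use (10) and the locally uniform convergence $w_B(\sqrt\varepsilon y)\to\omega(y)e^{q(y)}$, where $\omega=(1+q)^{-B}$. Other points are reached only by jumps with $|\eta|\ge\varepsilon^{-1/2}$, and contribute $O(\varepsilon^\infty)$ to the weighted norm. In the limit,
$$\|\omega\varphi\|_{L^2}\le C\|\omega(\mathcal L-R)\varphi\|_{L^2}+C\|e^{-q}\varphi\|_{L^2},\qquad\mathcal L=e^qH_0e^{-q}. \tag{11}$$
In suitable linear coordinates,
$$q=\tfrac12\sum_j\lambda_jy_j^2,\qquad \mathcal L=-\Delta+2\sum_j\lambda_jy_j\partial_j+e_0.$$

Choose nonzero functions $\chi_1\in C_c^\infty(3,4)$ and $\chi_j\in C_c^\infty(1,2)$ for $j\ge2$. On the positive orthant, put
$$\varphi_m(y)=y_1^{2B_*}\prod_{j=1}^ny_j^{-1/2}\chi_j\Big(\frac{\log y_j}m\Big).$$
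On its support $\omega\asymp y_1^{-2B_*}$, so $\|\omega\varphi_m\|_{L^2}\asymp m^{n/2}$.

The operator $2\sum_j\lambda_jy_j\partial_j+e_0-R$ annihilates $y_1^{2B_*}\prod_j y_j^{-1/2}$, because $4\lambda_1B_*-\tau+e_0-R=0$. Applying $y_j\partial_j$ to a cutoff gains a factor $m^{-1}$. The Laplacian gains a factor $e^{-2m}$. So the right side of (11) is $O(m^{n/2-1})$, a contradiction as $m\to\infty$.

**The case $B<B_*$.** By (6), for a large fixed $N$ the operator
$$\mathcal G=(H^\Sigma-R\varepsilon+N\varepsilon1_{d\le N\varepsilon})^{-1}$$
exists and satisfies $\|\mathcal G\|\le1/\varepsilon$. We have $w_B\ge c$ everywhere and $w_B\le C$ on $\{d\le N\varepsilon\}$. It follows that (1) is equivalent to
$$\|w_B\mathcal Gw_B^{-1}\|\le C/\varepsilon.$$
By the three lines theorem, this norm is log-convex in $B$. If the bound held for some $B<B_*$, then by part (a) it would hold at $B_*$. We have just excluded this. ∎

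## 5. Proof of Theorem 2

### 5.1 Upper bounds

Let $Z=\{d\le L+1\}$ and $\Sigma'=\Sigma\cap Z$. We use Section 2 for $\Sigma'$, with $\phi=d_{L+1}$ and $\delta=0$.

By Theorem 1(a), with $L+1$ in place of $L$, both $\|1_{Z^c}u\|$ and $\|(H^{\Sigma'}-E)1_Zu\|$ are $O(\varepsilon^{-C}e^{-(L+1)/\varepsilon})$. Duhamel's formula and (6) then give
$$|u(x)|\le C\sum_{y\in\Sigma'\cap\Lambda}|p_t(x,y)||u(y)|+e^{-(L+1/2)/\varepsilon}\qquad(x\in\Sigma',\ t\le t_0). \tag{12}$$
By Lemmas 4 and 5,
$$\sum_y|p_{t_0/2}(x,y)|^2=p_{t_0}(x,x)\le C\varepsilon^{n/2}. \tag{13}$$
Consequently $|u|\le C\varepsilon^{n/4}$ on $Z$.

**Near the well.** Apply Lemma 8(i) with $g=\beta+s^{1/4}+(\varepsilon/s)^{1/2}$. We have $E\le\varepsilon(e_0+4\lambda_1\beta)$. The last two terms of $g$ dominate $\rho$ when $s$ and $\varepsilon/s$ are small. So, for small $r$ and large $N$,
$$\mathcal R_\Phi>E\quad\text{on }\{d>N\varepsilon\}.$$

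The function $e^{\Phi/\varepsilon}|u|$ attains its maximum at some $x\in\Sigma$. At that point the eigenvalue equation gives
$$\Big(W+\sum_\eta|c_\eta|-E\Big)|u(x)|\le\sum_\eta|c_\eta||u(x+\varepsilon\eta)|\le|u(x)|\sum_\eta|c_\eta|e^{(\Phi(x)-\Phi(x+\varepsilon\eta))/\varepsilon}.$$
Thus $\mathcal R_\Phi(x)\le E$, which forces $d(x)\le N\varepsilon$. The maximum is therefore at most $C\varepsilon^{n/4}$.

Since $\int_\varepsilon^1(s^{1/4}+(\varepsilon/s)^{1/2})\,ds/s\le6$, on $\{d\le r\}$ we have
$$\Phi=d-\varepsilon\beta\log(1+d/\varepsilon)+O(\varepsilon).$$
Hence $|A|\le C$ on $\{d\le r\}$.

**The mean square bound.** Put $\hat u=1_Ze^{d/\varepsilon}|u|$. Proposition 7, with $B=0$ and $L+1$ in place of $L$, gives
$$\|\hat u\|\le C\|1_{d\le r}\hat u\|\le C\varepsilon^{-n/4-\beta}. \tag{14}$$
On $\{r\le d\le L\}$ we have $|A|\asymp\varepsilon^{\beta-n/4}\hat u$. The mean square bound follows.

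**The supremum bound.** Let $r\le d(x)\le L$, so that $V(x)\ge c_r>0$. We claim that, after decreasing $t_0$,
$$\int_{t_0/2}^{t_0}e^{-D_t(x,y)/\varepsilon}\,dt\le C\sqrt\varepsilon\qquad(y\in Z). \tag{15}$$
Let $M$ be the Lipschitz constant of $\phi$, and put $\nu=c_r/(8M)$. There are three cases.

* If $|x-y|\le\nu t_0$, the choice $\xi=0$ gives $D_t\ge t(V(x)-Ct)-M|x-y|\ge c_rt_0/8$.
* If $|x-y|\ge v_0t_0$, Lemma 4 gives $D_t\ge v_0t_0/2$.
* Otherwise, $v=(x-y)/t$ satisfies $\nu\le|v|\le2v_0$ on the whole interval. For small $t_0$ we then have
$$\partial_t^2D_t=t^{-1}v\cdot I_{vv}v+2I_t+tI_{tt}-2v\cdot I_{tv}\ge1.$$
Since $D_t\ge0$, it follows that $D_t\ge(t-t_*)^2/2$, where $t_*$ is the minimizer in the interval.

This proves (15). Now average (12) over $t\in[t_0/2,t_0]$, and use Lemma 5 and the Cauchy–Schwarz inequality. Since $Z$ contains $O(\varepsilon^{-n})$ lattice points, (14) gives
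$$\hat u(x)\le C\varepsilon^{(n+1)/2}\sum_y\hat u(y)+e^{-1/(2\varepsilon)}\le C\varepsilon^{1/2-n/4-\beta}.$$
Thus $|A(x)|\le C\varepsilon^{-(n-1)/2}$, and (a) is proved. ∎

### 5.2 The ground state

**Step 1: the scale $\sqrt\varepsilon$.** Let $F$ be the positive normalized ground state of $H_0$, and put $u_0=1_ZF_\varepsilon$. By (10), the function $f=(H^\Sigma-\varepsilon e_0)u_0$ satisfies
$$\|f\|\le C\varepsilon^{3/2},\qquad\|f\|_\infty\le C\varepsilon^{3/2+n/4}.$$
So the bottom $E$ of the spectrum is $O(\varepsilon)$. By (6), it lies below the essential spectrum. Since $c_\eta\ge0$, it has a nonnegative eigenfunction $u$.

Define the step function $\tilde u(y)=\varepsilon^{-n/4}u(x)$ for $y\in x/\sqrt\varepsilon+[0,\sqrt\varepsilon)^n$. We have
$$\tfrac12\sum_{x,\eta} c_\eta(x)|u(x+\varepsilon\eta)-u(x)|^2+\sum_xU|u|^2=E\le C\varepsilon .$$
By (6), the functions $\tilde u$ are tight in $L^2$. Finitely many $\eta$ with $c_\eta\ge c$ near $0$ generate $\mathbb Z^n$. Hence the nearest-neighbour difference quotients of $\tilde u$ are bounded in $L^2_{\rm loc}$.

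By the Kolmogorov–Riesz theorem, every sequence $\varepsilon\to0$ has a subsequence along which $\tilde u$ converges in $L^2$ and $E/\varepsilon$ converges. Test the equation against $\varphi_\varepsilon$ with $\varphi\in C_c^\infty$, and use (10). The limit is then a nonnegative normalized eigenfunction of $H_0$, so it equals $F$. Therefore $\|u-u_0\|\to0$. The identity $(E-\varepsilon e_0)\langle u,u_0\rangle=\langle u,f\rangle$ now gives
$$E=\varepsilon e_0+O(\varepsilon^{3/2}). \tag{16}$$
In particular $\beta=O(\sqrt\varepsilon)$, so $(1+d/\varepsilon)^\beta$ is bounded on $Z$. Part (a) gives the upper bound in (2).

Next, $(H^{\Sigma'}-E)(1_Zu-u_0)=O(\varepsilon^{3/2+n/4})$ in $\ell^\infty$. Since $U\ge-C\varepsilon$, we have $\|e^{-tH^{\Sigma'}/\varepsilon}\|_{\infty\to\infty}\le e^{Ct}$. Duhamel's formula and (13) give $\|1_Zu-u_0\|_\infty=o(\varepsilon^{n/4})$. Hence, for each fixed $N$,
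$$u\ge c_N\varepsilon^{n/4}\quad\text{on }\{d\le N\varepsilon\}. \tag{17}$$

**Step 2: a comparison principle.** Let $\Omega\subset\Sigma\cap\Lambda$ be finite, with $\mathcal R_\Phi\le E<U$ on $\Omega$. Let $\kappa\ge0$. If
$$e^{-\Phi/\varepsilon}\le C\varepsilon^{-n/4}u+\kappa \tag{18}$$
holds outside $\Omega$, then it holds in $\Omega$. Indeed, the difference $z$ of the two sides satisfies $(H-E)z\le0$ in $\Omega$. This is impossible at a positive maximum of $z$.

Take $g=-s^{1/4}-(\varepsilon/s)^{1/2}$ in Lemma 8(ii). By (16), for small $r$ and large $N$, we have $\mathcal R_\Phi\le E<U$ on $\Omega=\{N\varepsilon<d<r\}\cap\Lambda$. By (17), inequality (18) holds outside $\Omega$ with $\kappa=e^{-r/\varepsilon}$. Since $\Phi=d+O(\varepsilon)$ on $\{d\le r\}$, the lower bound in (2) follows on $\{d\le r/2\}$.

**Step 3: across the cut locus.** Let $\Omega=\{r/2<d<L+1\}\cap\Lambda$. We use a standard local fact of Finsler geometry [BCS, Chapters 5–6]. Near any compact subset of $\mathbb R^n\setminus\{0\}$, there is $\varrho>0$ such that $d(y,x)$ is smooth and satisfies $h(x,\nabla_xd(y,x))=0$ for $0<d(y,x)<2\varrho$. We take $\varrho<r/4$.

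Since $d$ is a length metric, each $x\in\Omega$ has a point $y$ with $d(y,x)=\varrho$ and $d(x)=d(y)+\varrho$. The function $d(y)+d(y,\cdot)$ is smooth near $x$ and touches $d$ from above at $x$. Hence there is $p$ with $K(x,p)=V(x)$ and
$$d_{L+1}(x+z)\le d(x)+p\cdot z+C|z|^2\qquad(z\in\mathbb R^n),$$
where $C$ is uniform in $x$.

Take $\Phi=(1+N'\varepsilon)d_{L+1}$. The last inequality and convexity give, on $\Omega$,
$$\mathcal R_\Phi\le V-K\big(x,(1+N'\varepsilon)p\big)+C\varepsilon\le\varepsilon(C-N'V).$$
Here $C$ is independent of $N'$ as long as $N'\varepsilon\le1$. For large fixed $N'$, the right side is at most $E$. Apply the comparison principle with $\kappa=e^{-(L+1)/\varepsilon}$, using Step 2 on $\{d\le r/2\}$. This proves the lower bound in (2).

Finally, Proposition 7 and the two-sided bounds near the well give
$$\|w_Bu\|^2\asymp\varepsilon^{n/2}\sum_{d\le r}(1+d/\varepsilon)^{-2B}\asymp\int_{|y|\le\varepsilon^{-1/2}}(1+|y|^2)^{-2B}dy .$$
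This is bounded exactly when $B>n/4$, which proves (b). ∎

### 5.3 Optimality

By (a), the lower bound in (2) is attained near the well. For the upper bound we construct a focal point.

Take $\Sigma=\mathbb R^n$ and $U=V$, with $c_\eta=1$ for $|\eta|=1$ and $c_\eta=0$ otherwise. Then $K(\xi)=2\sum_j(\cosh\xi_j-1)$. The norm $\ell_0(v)=\max_{K(\xi)\le1}\xi\cdot v$ is smooth away from $0$, is even in each coordinate, and satisfies $K(\nabla\ell_0)=1$.

**The potential.** Let $x_*=(1,0,\dots,0)$. Choose a compactly supported function $\phi$, smooth away from $x_*$ and even in each of $x_2,\dots,x_n$, such that:

* $\phi=|x|^2/2$ near $0$;
* $\phi=1-\ell_0(x-x_*)$ near $x_*$;
* $\partial_1\phi>0$ on the open segment $(0,x_*)$.

The function $K(\nabla\phi)$ extends smoothly across $x_*$. It is positive on $T\setminus\{0\}$ for some compact neighbourhood $T$ of the closed segment. Put $V=K(\nabla\phi)+\widetilde V$, where $\widetilde V\ge0$ is smooth, vanishes exactly on $T$, and equals $1$ near infinity. Then (H2) holds.

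Since $K(\nabla\phi)\le V$, we have $d\ge\phi$. Equality holds along every trajectory of $\dot x=K'(\nabla\phi)$ that emanates from $0$ and stays in $T$, because $\ell(x,\dot x)=\nabla\phi\cdot\dot x$ there. The open segment is such a trajectory, and $0$ is a source of this vector field. Hence $d=\phi$ on a neighbourhood of the open segment, and $d(x_*)=1$.

**The value at $x_*$.** Let $1/\varepsilon$ be an integer, so that $x_*\in\Lambda$. Let $\mathcal B$ be an open ball about $x_*$ on which $V=1$ and $\phi=1-\ell_0(\cdot-x_*)$. For a small fixed $t>0$, the smooth hypersurface
$$Y=x_*+tK'(\{K=1\})$$
meets the open segment at a point $y_0\in\mathcal B$. Put $S(y)=t+tK^*((y-x_*)/t)$, where $K^*$ is the Legendre transform of $K$.

Near $y_0$, the function $S-\ell_0(\cdot-x_*)$ is smooth and nonnegative, and it vanishes on $Y$. It is therefore $O(\operatorname{dist}(\cdot,Y)^2)$. So at least $c\varepsilon^{-n+1/2}$ lattice points $y$ near $y_0$ satisfy
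$$S(y)+d(y)\le1+C\varepsilon.$$

For such a point $y$, choose $\xi$ with $tK'(\xi)=y-x_*$. Let $X$ be the random walk started at $x_*$ that jumps by $\varepsilon\eta$, $|\eta|=1$, at rate $e^{\eta\cdot\xi}/\varepsilon$. By an exponential change of measure,
$$e^{-tH^{\mathcal B}/\varepsilon}(x_*,y)=e^{-S(y)/\varepsilon}\,\mathbb P\big(X_t=y,\ X_{[0,t]}\subset\mathcal B\big).$$
The mean of $X_t$ is $y$, so the local central limit theorem gives $\mathbb P(X_t=y)\ge c\varepsilon^{n/2}$, uniformly for bounded $\xi$. The mean path stays a fixed distance from $\partial\mathcal B$. By the exponential martingale inequality, the probability of leaving $\mathcal B$ is $O(e^{-c/\varepsilon})$.

Since $E\ge0$ and $u\ge0$, we have $u\ge e^{-tH^{\mathcal B}/\varepsilon}1_{\mathcal B}u$. Sum over the points $y$ above and use the lower bound in (2), with $L=2$:
$$u(x_*)\ge c\,\varepsilon^{-n+1/2}\,\varepsilon^{n/2}\,\varepsilon^{n/4}e^{-1/\varepsilon}=c\,\varepsilon^{n/4-(n-1)/2}e^{-d(x_*)/\varepsilon}.$$
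This proves (c). ∎

## References

[BCS] D. Bao, S.-S. Chern, Z. Shen, *An Introduction to Riemann–Finsler Geometry*, Springer, 2000.

[CKS] E. Carlen, S. Kusuoka, D. Stroock, Upper bounds for symmetric Markov transition functions, *Ann. Inst. H. Poincaré Probab. Statist.* 23 (1987).

[CS] T. Coulhon, A. Sikora, Gaussian heat kernel upper bounds via Phragmén–Lindelöf theorem, arXiv:math/0609429.

[HS] B. Helffer, J. Sjöstrand, Multiple wells in the semi-classical limit I, *Comm. Partial Differential Equations* 9 (1984).

[Hö] L. Hörmander, Oscillatory integrals and multipliers on $FL^p$, *Ark. Mat.* 11 (1973).

[Ka] K. Kameoka, Semiclassical analysis and the Agmon–Finsler metric for discrete Schrödinger operators, arXiv:2108.11078.

[KLR] M. Klein, C. Léonard, E. Rosenberger, Agmon-type estimates for a class of jump processes, arXiv:1309.3918.

[KR] M. Klein, E. Rosenberger, Agmon-type estimates for a class of difference operators, *Ann. Henri Poincaré* 9 (2008), 1177–1215; arXiv:1706.06331.

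[KR2] M. Klein, E. Rosenberger, Tunneling for a class of difference operators: complete asymptotics, arXiv:1706.06315.

[KR3] M. Klein, E. Rosenberger, Agmon estimates for the difference of exact and approximate Dirichlet eigenfunctions for difference operators, arXiv:2609.31419.

[Ma] O. Matte, Correlation asymptotics for non-translation invariant lattice spin systems, arXiv:math-ph/0609062.
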